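\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dg}{\check{\mathfrak g}}

\title[Composition Series of Degenerate Principal Series of $E_8$]{The Composition Series of the Degenerate Principal Series Representations of $p$-adic Groups of Type $E_8$}
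\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{22E50, 20G41, 20C08}

\begin{document}

\begin{abstract}
We determine the composition factors and the socle filtration of the degenerate principal series of the split $p$-adic group of type $E_8$. In particular, we compute the maximal semi-simple subrepresentation in the two cases left open by Halawi and Segal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the split group of type $E_8$ over a non-Archimedean local field $F$. A degenerate principal series of $G$ is a representation $\pi$ induced from a character of a maximal parabolic subgroup. It is described by a triple $[i,s,k]$, recalled in Subsection \ref{Sub:Notations}.

After treating $E_6$ and $E_7$ in \cite{HS6,HS7}, Halawi and Segal \cite{HS8} found all the reducible $\pi$. They also found the length of the socle, that is, of the maximal semi-simple subrepresentation, except for $[2,-\frac12,1]$ and $[5,-\frac12,1]$, where they bounded it by $2$. This leaves two questions:
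\begin{itemize}
\item What is the socle in these two cases?
\item For arbitrary $\pi$, what are the composition factors, and how are they arranged?
\end{itemize}
Both are answered in Theorem \ref{Thm:Main}. The socle of $[2,-\frac12,1]$ has length $2$, and that of $[5,-\frac12,1]$ is irreducible. The possible lengths of $\pi$ are $1,2,3,4,5,7,9,11$ and $14$. For $s<0$, the only $\pi$ with a repeated constituent is $[4,-\frac12,1]$. For that one we give the socle filtration, and for all the others we give the whole lattice of subrepresentations.

The closest earlier work on the second question is \cite[\S3.2.3]{HSP}. It records a number of degenerate principal series of length $2$ or $3$, including three of the four exceptions in Theorem \ref{Thm:Main}(2). Multiplicities in standard modules for $G_2$ and $F_4$ were computed by Ciubotaru \cite{Ci}. The fact that the spherical constituent is a subrepresentation for $s<0$ is, by duality, a case of the generalized injectivity conjecture proved by Solleveld \cite{So2}.

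We use the geometric description of standard modules due to Kazhdan, Lusztig and Ginzburg \cite{KL,CG}. It reduces the problem to a transversal slice, which here has dimension at most $5$. We identify the slices of dimension at least $2$ with deformation spaces of small finite schemes. For this we use parametrizations of rings of low rank that are known from the work of Casnati and Ekedahl \cite{CE,Cas}, Bhargava \cite{Bh} and Landesman, Vakil and Wood \cite{LVW}. The slice for $[5,-\frac12,1]$ is $\C^4/S_5$; a symplectic counterpart in the nilpotent cone appears in \cite{FJLS}. The slice for $[4,-\frac12,1]$ is the quotient of a toric variety by $S_5$.

No new computer calculation is needed. The computer-assisted socle lengths of \cite{HS8} enter only where the slice is a line and in the unitary case.

The sections are arranged as follows:
\begin{itemize}
\item Section \ref{Sec:Prelim} fixes notation and translates the problem into geometry.
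\item Section \ref{Sec:Main} states the main theorem and proves it for most triples, including the two open ones.
\item Section \ref{Sec:Exc} treats seven triples with $k>1$ and the triple $[4,-\frac12,1]$.
\end{itemize}

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Groups, Characters and Representations}\label{Sub:Notations}

\begin{enumerate}
\item Simple roots are numbered as in Bourbaki. We write $M_i$ for the maximal standard Levi subgroup obtained by omitting $\alpha_i$, and $\omega=\omega_i$ for the $i$th fundamental weight.

\item Let $s\in\mathbb R$ and let $\chi$ be a character of $F^\times$ of finite order $k$. The triple $[i,s,k]$ stands for the normalized induction
\[
\pi=i_{M_i}^G\big((\chi|\cdot|^s)\circ\omega\big).
\]
As in \cite{HS8}, the sign of $s$ is such that the trivial representation is a subrepresentation at a negative value. We assume $s<0$; see Remark \ref{Rem:Range} for the other values.

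\item The \emph{layers} of $\pi$ are the successive quotients of its socle filtration. Layer $0$ is the socle.

\item Let $\check G$ be the complex dual group, which is both adjoint and simply connected. We view $\omega$ as an injective cocharacter of $\check G$. It gives a grading $\dg=\bigoplus_j\dg_j$ of the Lie algebra. Let $(e,h,e_-)$ be the standard principal $\mathfrak{sl}_2$-triple of $\dg_0$.

\item Put $\sigma=h/2+|s|\omega$ and $\tau=\omega(\exp(2\pi\sqrt{-1}/k))$, and let
\[
H=Z_{\check G}(\tau),\qquad L=Z_H(\sigma),\qquad V=\{v\in\Lie H : [\sigma,v]=v\}.
\]
The groups $H$ and $L$ are connected, and $L$ has finitely many orbits on $V$. We write $O^\circ$ for the open orbit and $O_e$ for the orbit of $e$.

\item For an orbit $O$, let $A_O$ be the component group of the stabilizer of one of its points. For an irreducible representation $\rho$ of $A_O$, let $\IC(O,\rho)$ be the intersection complex, normalized to be a local system in degree $0$ on $O$.
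\end{enumerate}

The group $A_{O_e}$ is trivial. Indeed, the reductive part of the stabilizer of $e$ centralizes $h$ and $\sigma$, and hence $\omega$. It is therefore the centre $\omega(\C^\times)$ of the Levi subgroup with Lie algebra $\dg_0$.

\subsection{The Weights of a Triple}

Table \ref{Tab:sl2} lists the dimensions of the irreducible summands of $\dg_j$ under $(e,h,e_-)$. It follows from the Clebsch--Gordan rule and the standard description of the modules $\dg_j$.

\begin{table}[ht]\small
\begin{tabular}{|c|l|l|l|l|l|l|}\hline
$i$ & $j=1$ & $j=2$ & $j=3$ & $j=4$ & $j=5$ & $j=6$\\\hline
1 & 22,16,12,10,4 & 13,1 &&&&\\
2 & 16,12,10,8,6,4 & 13,9,5,1 & 8 &&&\\
3 & 12,10,8,6,4,2 & 13,9,7,5,1 & 8,6 & 7 &&\\
4 & 8,6,6,4,4,2 & 9,7,5,5,3,1 & 8,6,4,2 & 7,5,3 & 4,2 & 5\\
5 & 10,8,6,6,4,4,2 & 9,7,5,5,3,1 & 8,6,4,2 & 7,3 & 4 &\\
6 & 13,11,9,7,5,3 & 11,9,7,3 & 11,5 & 3 &&\\
7 & 18,16,10,8,2 & 17,9,1 & 2 &&&\\
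8 & 28,18,10 & 1 &&&&\\\hline
\end{tabular}
\medskip
\caption{The $\mathfrak{sl}_2$-structure of $\dg_j$.}\label{Tab:sl2}
\end{table}

Define a multiset $D=D[i,s,k]$ as follows: \emph{each positive multiple $j$ of $k$ occurs in $D$ as many times as $2j|s|-1$ occurs in row $i$ and column $j$ of Table \ref{Tab:sl2}.} Let $\bar D$ be $D$ divided by its greatest common divisor. The same $\mathfrak{sl}_2$-data are used by Hegde \cite{He} to describe poles of Eisenstein series.

The space $V\cap\ker\operatorname{ad}e_-$ is a complement to the tangent space of $O_e$ at $e$. A lowest weight vector of an $n$-dimensional summand of $\dg_j$ has $\sigma$-eigenvalue $j|s|-(n-1)/2$. Hence $D$ is the multiset of weights of $\omega$ on the normal space to $O_e$, and $|D|=\codim O_e$.

\subsection{The Geometric Description}

Consider the variety of pairs $(v,\mathfrak b)$, where $v\in V$ and $\mathfrak b$ is a Borel subalgebra of $\Lie H$ containing $\sigma$ and $v$. Let $K$ be the direct image on $V$ of its constant sheaf. Let $\cP$ be the set of pairs $(O,\rho)$ such that a shift of $\IC(O,\rho)$ is a summand of $K$.

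The set $\cP$ parametrizes the irreducible representations with the same cuspidal support as $\pi$. We write $\pi(O,\rho)$ for the Iwahori--Matsumoto dual of the one with Kazhdan--Lusztig parameter $(O,\rho)$. For $k=1$, the representation $\pi(O^\circ,1)$ is the spherical one.

A pair $(O,\rho)$ lies in $\cP$ exactly when $\rho$ occurs in the cohomology of the Springer fibre, for $H$, of a point of $O$ \cite{KL,CG}. We use three consequences.
\begin{itemize}
\item Every pair $(O,1)$ lies in $\cP$.
\item If $k=1$, every pair lies in $\cP$, except for the sign character of $S_5$ on an orbit in the nilpotent class $E_8(a_7)$. This follows from the Springer correspondence for $E_8$ \cite[\S13.3]{Car}.
\item A central subgroup of $L$ that acts trivially on $V$ also acts trivially on the variety of pairs. We may therefore divide $L$ by it.
\end{itemize}

Define
\[
\cE=\bigoplus_{(O,\rho),(O',\rho')\in\cP}\Ext^*\big(\IC(O,\rho),\IC(O',\rho')\big),
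\qquad
N=\bigoplus_{(O,\rho)\in\cP}\cH^*_e\IC(O,\rho),
\]
where $\cH^*_e$ denotes the stalk at $e$. We place $\cH^n_e\IC(O,\rho)$ in degree $n+\codim O$, and grade $\cE$ so that $N$ is a graded module. Then $\cE$ is non-negatively graded and $\cE^0$ is spanned by the identity maps. So the radical of $\cE$ is $\cE^{>0}$, and its simple modules are one-dimensional and indexed by $\cP$.

\begin{Prop}\label{Prop:Dict}
There is an inclusion-reversing bijection between the subrepresentations of $\pi$ and the $\cE$-submodules of $N$, under which $\pi(O,\rho)$ corresponds to the simple module indexed by $(O,\rho)$. In particular, $\pi(O,\rho)$ has multiplicity $\dim\cH^*_e\IC(O,\rho)$ in $\pi$, and the socle filtration of $\pi$ corresponds to the radical filtration of $N$.
\end{Prop}

\begin{proof}
This combines known results. Since $\check G$ is simply connected, the stabilizer of $\chi\circ\omega$ in the Weyl group is the Weyl group of $H$. Consider the representations of finite length whose cuspidal support is a positive unramified twist of $\chi\circ\omega$. By \cite[Theorem B]{So1}, which holds for every $F$, they form a category equivalent to that of finite-dimensional modules with real weights over the graded Hecke algebra of $H$. The parameters of this algebra are equal, and the equivalence commutes with parabolic induction.

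The Iwahori--Matsumoto involution turns the module of $\pi$ into the module induced from the Steinberg module of $M_i$ twisted by $|s|\omega$. This is a standard module in the sense of Langlands. By the induction theorem (\cite[Theorem 6.2]{KL}; see \cite{Lu2,So2} for graded algebras), it is the geometric standard module attached to $(\sigma,e)$, namely the costalk of $K$ at $e$.

The Hecke algebra acts on this costalk through a surjection onto $\Ext^*(K,K)$. This is \cite[Theorems 8.1.5 and 8.6.7]{CG}, applied by means of \cite{Lu1} to a simply connected group with the root system of $H$. Verdier duality exchanges costalks with stalks and reverses inclusions. Finally, $\Ext^*(K,K)$ is Morita equivalent to $\cE$.
\end{proof}

If $e\in\overline O$, let $1_O\in\cH^0_e\IC(O,1)$ be the germ of the constant section $1$. It is non-zero.

We use the following theorem of Barthel, Brasselet, Fieseler, Gabber and Kaup \cite{BBFGK}; see also \cite{We}. For a closed embedding $Z'\subset Z$ of irreducible varieties, there is a morphism $\IC_Z\to\IC_{Z'}$ compatible with restriction of constant sheaves. If $Z'$ is a divisor, the dual morphism $\IC_{Z'}\to\IC_Z[2]$ is compatible with push-forward in Borel--Moore homology.

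\begin{Lem}\label{Lem:Lattice}
Let $O$ and $O'$ be orbits whose closures contain $e$. Then $1_{O'}\in\cE\cdot1_O$ if and only if $O'\subset\overline O$.

Consequently, if the elements $1_O$ span $N$, then $\pi$ is multiplicity free with constituents $\pi(O,1)$. In that case a set of these orbits is the set of constituents of a subrepresentation exactly when it is closed under passing to larger orbits.
\end{Lem}

\begin{proof}
The theorem just quoted gives the ``if'' part. Conversely, a morphism that takes $1_O$ to $1_{O'}$ induces a map of the sheaves $\cH^0$. The support of the germ $1_{O'}$ then lies in $\overline O$, and this support meets $O'$. The rest follows from Proposition \ref{Prop:Dict}, because submodules are stable under $\cE^0$.
\end{proof}

\subsection{Charts}

A \emph{chart} is an affine space $B$ with a smooth morphism to the quotient stack $[V/L]$ that sends $0$ to $O_e$. Pull-back to a chart preserves intersection complexes, codimensions and closure relations. Let $B_O$ be the preimage of $O$, and let $\tilde B_O\to B_O$ be the pull-back of the $A_O$-cover of $O$.

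\begin{Lem}\label{Lem:Cover}
Let $Y$ be irreducible and let $\nu:Y\to B$ be a finite map with $\nu^{-1}(0)=\{y_0\}$. Suppose that $\nu$ lifts to a rational map $Y\dashrightarrow\tilde B_O$ with dense image. Then
\[
\bigoplus_\rho\rho^*\otimes\cH^*_e\IC(O,\rho)
\]
is a direct summand of $\cH^*_{y_0}\IC_Y$. The two are isomorphic $A_O$-modules if $Y$ is the normalization of $\overline{B_O}$ in $\tilde B_O$. If $Y$ is smooth, then $O$ contributes only the line $\C1_O$ to $N$.
\end{Lem}

\begin{proof}
Since $\nu$ is finite, $\nu_*\IC_Y$ is the intersection complex of the local system that it defines on a dense open subset of $B_O$. This local system has the one defined by $\tilde B_O$ as a summand, with equality if the lift is birational. Now take stalks at $0$.
\end{proof}

The next lemma lets us recognize $e$ without computing with Weyl group elements.

\begin{Lem}\label{Lem:Recognize}
Let $\sigma'\in\dg$ be semi-simple with real eigenvalues. Let $L'$ be its centralizer in $\check G$ and $V'$ its $1$-eigenspace. Let $v\in V'$ lie outside the open orbit. Suppose that a maximal torus $C$ of the stabilizer $L'_v$ is one-dimensional, and that $Z_{L'}(C)$ is a torus.

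Then $(\sigma',v)$ is conjugate to the pair $(\sigma,e)$ of some triple $[i,s,1]$ with $s<0$, and $C$ corresponds to $\omega(\C^\times)$.
\end{Lem}

\begin{proof}
Let $\mathfrak m$ be the Levi subalgebra fixed by $C$. By assumption, the centralizer $\mathfrak t$ of $\sigma'$ in $\mathfrak m$ is a Cartan subalgebra. Choose an $\mathfrak{sl}_2$-triple $(v,h',v_-)$ in $\mathfrak m$ with $h'\in\mathfrak t$ and $[\sigma',v_-]=-v_-$.

The element $\sigma'-h'/2$ of $\mathfrak t$ kills $v$, so it lies in $\Lie C$. Thus $h'$ is regular in $\mathfrak m$. The centralizer of the triple in $\mathfrak m$ therefore lies in $\mathfrak t$ and equals $\Lie C$. It follows that $\mathfrak m$ is a maximal Levi subalgebra and that $v$ is distinguished in it.

Distinguished elements are even and $h'$ is regular, so $v$ is principal in $\mathfrak m$. After conjugation, $\sigma'=h/2+t\omega_i$ with $t\geq0$. The orbit of $v$ would be open if $t=0$.
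\end{proof}

\section{The Main Theorem}\label{Sec:Main}

The answer is expressed by means of some stratified affine spaces.
\begin{itemize}
\item $B(n;b_1,\dots,b_m)$, for $0\le b_j<n$, is the space of tuples $(f,q_1,\dots,q_m)$ of monic polynomials in $z$ of degrees $n,b_1,\dots,b_m$. Each root $a$ of $f$ is given the \emph{label}
\[
\big(\ord_af,\ \ord_a\gcd(f,q_1),\ \dots,\ \ord_a\gcd(f,q_m)\big).
\]
The \emph{type} of a tuple is its multiset of labels, and the strata are the sets of tuples of a given type. Entries $b_j=0$ may be omitted. The strata of $B(n)$ are indexed by the partitions of $n$.

\item $B_{\rm ord}$ is $\C^3$, stratified according to which coordinates are equal.

\item $B_*$ is $\C^5$, stratified by the isomorphism class of the algebra
\begin{equation}\label{Eq:I23}
R=\C[x,y]\big/\big(xy-c,\ x^2+a_3x+y^3+a_2y^2+a_4y+a_6\big).
\end{equation}
\end{itemize}

\begin{Thm}\label{Thm:Main}
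Let $\pi$ be given by $[i,s,k]$ with $s<0$, and let $D=D[i,s,k]$.
\begin{enumerate}
\item If $D$ is empty, then $\pi$ is irreducible.

\item If $|D|=1$, then $\pi$ is multiplicity free and its quotient by its socle is $\pi(O_e,1)$. The socle is $\pi(O^\circ,1)$ and the length is $2$, except for
\[
[1,-\tfrac52,1],\qquad[2,-\tfrac12,1],\qquad[3,-\tfrac12,2],\qquad[7,-\tfrac32,1].
\]
In these four cases the socle has length $2$ and $\pi$ has length $3$.

\item The triples with $|D|\geq2$ are the $28$ triples of Table \ref{Tab:Main}. For each of them the socle is irreducible, and the lengths of $\pi$ and of its layers are as in the table.

\item Let $|D|\geq2$ and $[i,s,k]\neq[4,-\frac12,1]$. The orbits $O$ with $e\in\overline O$ form a poset isomorphic to the poset of strata of the space $B$ in Table \ref{Tab:Main}. The constituents of $\pi$ are the corresponding $\pi(O,1)$, each with multiplicity one. The lattice of subrepresentations is isomorphic to the lattice of open unions of strata. Layer $n$ is formed by the strata of codimension $n$.

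\item For $[4,-\frac12,1]$, the orbits with $e\in\overline O$ correspond to the nine strata of $B_*$. They are $O_e$, the orbit $O_{\rm sq}$ of $\C\times\C[x,y]/(x^2,y^2)$, and the orbits $O_\mu$ of $\prod_l\C[z]/(z^{\mu_l})$ for the partitions $\mu$ of $5$. The layers are
\[
\begin{array}{c|l}
0&\pi(O_{1^5},1)\\
1&\pi(O_{21^3},1)\\
2&\pi(O_{1^5},\rho_{32})\oplus\pi(O_{2^21},1)\oplus\pi(O_{31^2},1)\\
3&\pi(O_{21^3},1)\oplus\pi(O_{21^3},\rho_{21})\oplus\pi(O_{32},1)\oplus\pi(O_{41},1)\\
4&\pi(O_{2^21},\sgn)\oplus\pi(O_{31^2},1)\oplus\pi(O_5,1)\oplus\pi(O_{\rm sq},1)\\
5&\pi(O_e,1).
\end{array}
\]
Here $\rho_{32}$ and $\rho_{21}$ are the irreducible representations of $S_5$ and $S_3$ attached to the partitions $(3,2)$ and $(2,1)$. In particular, two constituents have multiplicity $2$.
\end{enumerate}
\end{Thm}

\begin{table}[ht]\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|c|c|l|}\hline
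$\bar D$ & $(i,s)$ for $k=1$ & triples with $k>1$ & $B$ & length & layers\\\hline
1,1 & $(4,-\frac72),(5,-\frac72)$ & $[4,-\frac32,2],[5,-\frac32,2]$ & $B_{\rm ord}$ & 5 & 1,3,1\\\hline
1,2 & $(2,-\frac72),(2,-\frac52),(3,-\frac72),$ & $[4,-1,2],[5,-1,2],$ & $B(2;1)$ & 4 & 1,2,1\\
 & $(3,-\frac52),(4,-1),(5,-1),$ & $[4,-\frac12,3],[5,-\frac12,2]$ &&&\\
 & $(6,-3),(7,-\frac92)$ &&&&\\\hline
2,3 & $(2,-\frac32),(6,-1),(7,-\frac12)$ & & $B(3)$ & 3 & 1,1,1\\\hline
1,1,2 & $(4,-\frac52),(5,-\frac52)$ & & $B(2;1,1)$ & 9 & 1,3,4,1\\\hline
1,2,3 & $(3,-\frac32),(6,-2)$ & $[4,-\frac12,2]$ & $B(3;1)$ & 7 & 1,2,3,1\\\hline
1,2,2,3 & $(4,-\frac32),(5,-\frac32)$ & & $B(3;2)$ & 11 & 1,2,4,3,1\\\hline
2,3,4,5 & $(5,-\frac12)$ & & $B(5)$ & 7 & 1,1,2,2,1\\\hline
2,3,4,5,6 & $(4,-\frac12)$ & & $B_*$ & 14 & 1,1,3,4,4,1\\\hline
\end{tabular}
\medskip
\caption{The triples with $|D|\geq2$. The layers are listed from the socle upwards.}\label{Tab:Main}
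\end{table}

\begin{Remark}\label{Rem:Range}
The case $s>0$ follows by passing to contragredients. For $s=0$, the representation is irreducible unless it is $[6,0,1]$ or $[6,0,2]$, and these are semi-simple of length $2$ \cite[Theorem 3.1]{HS8}. Part (1) is not new, since the reducibility points were found in \cite{HS8}.
\end{Remark}

The first three columns of Table \ref{Tab:Main} are read off from Table \ref{Tab:sl2}. We prove the theorem in three steps in this section, and leave the remaining triples to Section \ref{Sec:Exc}.

\subsection{Triples with at Most One Weight}

If $D$ is empty, then $O_e$ is open and $N=\C1_{O_e}$. This proves (1).

\begin{Prop}\label{Prop:Line}
Let $D=\{j\}$ and $\gamma=\omega(\exp(2\pi\sqrt{-1}/j))$. Then $\gamma$ fixes a point of $O^\circ$, and
\[
\operatorname{soc}\pi\cong\bigoplus_{(O^\circ,\rho)\in\cP}\pi(O^\circ,\rho)^{\oplus\dim\rho^\gamma},
\qquad
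\pi/\operatorname{soc}\pi\cong\pi(O_e,1).
\]
\end{Prop}

\begin{proof}
The line $B=e+(V\cap\ker\operatorname{ad}e_-)$ is a chart on which $\omega$ acts with weight $j$. The complement of $e$ is a single $\omega(\C^\times)$-orbit, so it lies in $O^\circ$. The monodromy around $e$ is the class of $\gamma^{\pm1}$. Therefore $N^0=\bigoplus_\rho\rho^\gamma$ and $N^1=\C1_{O_e}$, and $N$ vanishes in all other degrees. By Lemma \ref{Lem:Lattice}, the radical of $N$ is $N^1$.
\end{proof}

\begin{Prop}\label{Prop:P2}
The socle of $[2,-\frac12,1]$ is $\pi(O^\circ,1)\oplus\pi(O^\circ,\rho_{21})$, where $O^\circ$ lies in the class $E_8(b_6)$.
\end{Prop}

\begin{proof}
Here $D=\{2\}$. The dominant conjugate of $\sigma$ is $\omega_4+\omega_8$ \cite[\S4.2]{HS8}, which is half the weighted Dynkin diagram of the distinguished class $E_8(b_6)$. The stabilizer in $L$ of a point of $O^\circ$ is $S_3$. This is in \cite[\S13.1]{Car}, and it can also be seen from the third row of Table \ref{Tab:Models} below. All three representations of $S_3$ give pairs in $\cP$.

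Since $\omega$ is injective, $\gamma=\omega(-1)$ has order $2$, so it is a transposition. Its invariants in $1$, $\rho_{21}$ and $\sgn$ have dimensions $1$, $1$ and $0$. Now apply Proposition \ref{Prop:Line}.
\end{proof}

For the other triples with $|D|=1$, \cite[Theorem 3.1]{HS8} states that the socle is irreducible, except for $[1,-\frac52,1]$, $[3,-\frac12,2]$ and $[7,-\frac32,1]$, where it has length $2$. By Proposition \ref{Prop:Line}, $\pi(O^\circ,1)$ occurs in the socle exactly once. This proves (2).

\subsection{Construction of the Charts}

\begin{Prop}\label{Prop:Charts}
For each of the $21$ triples of Table \ref{Tab:Main} with $k=1$, the space $B$ in the table is a chart, and its strata are the non-empty sets $B_O$.

For $B(n;b_1,\dots,b_m)$, the cover $\tilde B_O$ is obtained by ordering the roots of $f$ that have the same label. For $B_{\rm ord}$ the groups $A_O$ are trivial. For $B_*$, the stabilizer of a point of $O$ is $\Aut R$.
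\end{Prop}

\begin{proof}
We construct $21$ non-conjugate pairs $(\sigma',v)$, each with a chart centred at $v$, and then identify them by Lemma \ref{Lem:Recognize}. The elements $\sigma'$ are listed in Table \ref{Tab:Models} by their values on the simple roots.

In the fifth row these are the simple roots of a subsystem of $E_8$. All roots outside the subsystem take values in $\frac12+\mathbb Z$. For $D_8$ this holds because $\sigma'=(4,3,2,2,1,1,0,0)$ has odd sum. For $E_7+A_1$ it holds because the other roots are the weights of $\C^{56}\otimes\C^2$, and the $E_7$-component of $\sigma'$ lies in the coroot lattice. In this row we divide $L'$ by the centre of the subgroup of type $D_8$ or $E_7+A_1$.

\begin{table}[ht]\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
$\sigma'$ & reduced model & charts\\\hline
11101111, 11101011 & $PGL_2$ on $(\PP^1)^3$ & $B_{\rm ord}$\\
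10010011, 10010010 & $PGL_2$ on $\PP(S^2\C^2)\times\PP^1$ & $B(2;1)$\\
00010001 & $PGL_2$ on $\PP(S^3\C^2)$ & $B(3)$\\
10010111, 10010101 & $2\times2$ pencil, two lines & $B(2;1,1)$, $B(2;1,0)$, $B(2;0,1)$\\
$E_7+A_1$: 1001010;1,\ \ $D_8$: 11010100 & $2\times2$ pencil, one line & $B(2;1)$\\
00010011, 00010010 & $3\times3$ pencil, one line & $B(3;2)$, $B(3;1)$, $B(3;0)$\\
00001000 & algebras of rank $5$ & $B(5)$, $B_*$\\\hline
\end{tabular}
\medskip
\caption{Data for the proof of Proposition \ref{Prop:Charts}.}\label{Tab:Models}
\end{table}

\emph{Step 1: reduction of the first six rows.}
We have $V'=\bigoplus V_\alpha$, where $\alpha$ runs over the simple roots with value $1$. Each $V_\alpha$ is the tensor product of the standard representations, or their duals, of the adjacent type $A$ factors of $L'$. The centre of $L'$ acts simply transitively on the fibres of
\[
\textstyle\prod(V_\alpha\setminus0)\to\prod\PP(V_\alpha).
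\]
So an open part of $[V'/L']$ is the quotient of $\prod\PP(V_\alpha)$ by a product of groups $PGL_n$. We shrink it further by the following operations.
\begin{itemize}
\item If $V_\alpha=\C^2\otimes\C^2$, restrict to invertible matrices and use them to identify the two groups $PGL_2$.
\item If $V_\alpha=\C^3\otimes\C^2$, restrict to matrices of rank $2$. The group $PGL_2$ acts freely on them and acts on no other factor. The quotient is a projective plane.
\item If $V_\alpha=\C^2\otimes\C^n\otimes\C^{n+1}$, restrict to the open orbit. By Kronecker's classification of pencils, this is the orbit of the multiplication of binary forms. Its stabilizer is $PGL_2$, acting irreducibly on each factor.
\end{itemize}
This gives the second column of Table \ref{Tab:Models}. There, an $n\times n$ pencil is a point of $\PP(\C^2\otimes\C^n\otimes\C^n)$ under the action of $PGL_2\times PGL_n\times PGL_n$. A line is a line in one of the factors $\C^n$ or in its dual. When there are two lines, they belong to different factors.

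\emph{Step 2: the first three rows.}
Here $B$ is an open subset of the model. At most three points of $\PP^1$ are involved, and $PGL_2$ is sharply $3$-transitive. The assertions about orbits and component groups follow.

\emph{Step 3: pencils.}
Put $R_f=\C[z]/(f)$, and identify it with its dual by the residue pairing. To a tuple $(f,q_j)$ attach the tensor
\[
\langle1,z\rangle\times R_f\times R_f\to\C,\qquad(w_1,w_2,w_3)\mapsto\textstyle\sum_a\operatorname{Res}_a\,(w_1w_2w_3\,dz/f),
\]
together with the lines $\C q_j$. This tensor is the pencil formed by the identity and the companion matrix of $f$. Its orbit is determined by the multiplicities of the roots of $f$, since $n\le3$.

The stabilizer of the pencil maps onto the stabilizer in $PGL_2$ of the divisor of $f$, with kernel $R_f^\times/\C^\times$. For $n=3$ the image is $\Aut R_f$. For $n=2$ all three arguments lie in $R_f$, and the tensor is fixed by every triple of units with product $1$. In both cases we obtain an exact sequence
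\[
1\to(R_f^\times/\C^\times)^{4-n}\to\operatorname{Stab}\to\Aut R_f\to1.
\]
The left-hand group multiplies the lines by units, independently of one another. Hence the orbit of a tuple depends exactly on the isomorphism class of $R_f$ with the ideals $(q_j)$, that is, on its type.

The group $\{u\in R_f^\times:uq_j\in\C q_j\}$ is the unit group of a subalgebra, so it is connected. The group $\Aut\C[z]/(z^n)$ is connected and preserves every ideal. Thus the component group of the stabilizer of a tuple is the group of label-preserving permutations of the roots.

Companion matrices are transversal to the regular nilpotent class. The polynomials of degree less than $b$ are complementary to the tangent space of $R_f^\times z^b$ for $f=z^n$. So the map from $B$ to the quotient stack is smooth at $0$. It is equivariant for the contracting action that scales $z$, and so it is smooth everywhere.

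\emph{Step 4: the last row.}
Here $V'=\C^4\otimes\Lambda^2\C^5$. The group $L'$ acts faithfully, with the same image as $GL_4\times GL_5$. Let $U\subset V'$ be the open set of alternating $5\times5$ matrices of linear forms whose $4\times4$ Pfaffians define a finite subscheme of $\PP^3$.

By \cite[\S\S3--4]{LVW}, which builds on \cite{CE,Cas}, the stack $[U/L']$ is the stack of Gorenstein algebras $R$ of rank $5$. Up to duals and twists by characters, $\C^4$ is $R/\C$, and $\C^5$ is the kernel of the surjection
\begin{equation}\label{Eq:Quadrics}
S^2\big((R/\C)^*\big)\to R^*\otimes_RR^*.
\end{equation}

The family $R_f$ over $B(5)$ is a versal deformation of $\C[z]/(z^5)$. The family \eqref{Eq:I23} is a versal deformation of $R_0=\C[x,y]/(xy,x^2+y^3)$. Indeed, the vectors $(1,0),(0,1),(0,x),(0,y),(0,y^2)$ form a basis of $R_0^2$ modulo the Jacobian submodule. This family is homogeneous when $x,y,c,a_j$ have weights $3,2,5,j$.

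Both families therefore map smoothly to $[U/L']$. The orbits are the isomorphism classes of algebras, and the stabilizers are their automorphism groups.

\emph{Step 5: identification.}
In each chart, let $v$ be the image of $0$. Its stabilizer is an extension of the scaling torus $C$ by a unipotent group.

We claim that $C$ has distinct weights on the standard representation of each simple factor of $L'$. In the first six rows these representations are, up to duality, spaces of binary forms, the algebras $\C[z]/(z^n)$, or $C$-stable subquotients of them, so the claim is clear. In the last row, \eqref{Eq:Quadrics} gives the following weights, up to a shift:
\[
\begin{array}{c|c|c|c}
R&R^*&(R/\C)^*&\C^5\\\hline
\C[z]/(z^5)&0,1,2,3,4&0,1,2,3&2,3,4,5,6\\
R_0&0,2,3,4,6&0,2,3,4&4,5,6,7,8
\end{array}
\]
This proves the claim. So $Z_{L'}(C)$ is a torus, and Lemma \ref{Lem:Recognize} attaches a triple $[i,s,1]$ to $(\sigma',v)$.

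The multiset $\bar D$ of this triple consists of the weights of $C$ on the normal space to the stratum of $0$ in $B$. For $B_*$ they are $2,3,4,5,6$. In the other charts this stratum is a line of translates, and has weight $1$. So the weights are $1,1$ for $B_{\rm ord}$. For $B(n;b_1,\dots,b_m)$ they are $2,\dots,n$ together with $1,\dots,b_j$ for each $j$.

Table \ref{Tab:Models} thus yields $2,8,3,2,2,2,1,1$ non-conjugate pairs for the eight values of $\bar D$ in Table \ref{Tab:Main}, each with the chart listed there. These are exactly the numbers of triples with $k=1$ in the rows of Table \ref{Tab:Main}. Non-conjugate pairs give different triples, so every triple is obtained.
\end{proof}

\subsection{From Charts to Subrepresentations}\label{Sub:Plain}

Let $k=1$ and $B\neq B_*$. The strata of $B_{\rm ord}$ have linear closures, so Lemma \ref{Lem:Cover} applies to them directly.

Now consider a stratum $B_O$ of $B(n;b_1,\dots,b_m)$, with labels $(\mu_l,\kappa_{l1},\dots,\kappa_{lm})$ for $1\le l\le r$. Let $Y$ be the affine space of tuples $(z_1,\dots,z_r,q_1',\dots,q_m')$, where $z_l\in\C$ and $q_j'$ is monic of degree $b_j-\sum_l\kappa_{lj}$. Map it to $B$ by
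\[
f=\prod_l(z-z_l)^{\mu_l},\qquad q_j=q_j'\prod_l(z-z_l)^{\kappa_{lj}}.
\]
This map is finite, and it has a single point over $0$. Over $B_O$ it is the cover $\tilde B_O$.

By Lemma \ref{Lem:Cover}, the elements $1_O$ span $N$. Lemma \ref{Lem:Lattice} then gives the constituents of $\pi$ and its lattice of subrepresentations.

The stratum above has codimension $n-r+\sum\kappa_{lj}$. If it is not open, then it is a divisor in the closure of another stratum: lower some $\kappa_{lj}$ by one or, if they all vanish, split a root. So layer $n'$ consists of the strata of codimension $n'$, for every $n'$. Counting types gives the last two columns of Table \ref{Tab:Main}.

This proves (3) and (4) for $k=1$ and $B\ne B_*$. In particular, $[5,-\frac12,1]$ has an irreducible socle, and its seven constituents are indexed by the partitions of $5$.

\section{Exceptional Cases}\label{Sec:Exc}

We first list the strata of $B_*$. If $c\neq0$, then $x=c/y$ and $R=\C[y]/(\Phi)$, where
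\begin{equation}\label{Eq:Quintic}
\Phi=y^5+a_2y^4+a_4y^3+a_6y^2+a_3cy+c^2.
\end{equation}
If $c=0$, then $\operatorname{Spec}R$ lies on the coordinate axes. It has a point of embedding dimension $2$ only if $a_3=a_4=a_6=0$. In that case $R\cong\C\times\C[x,y]/(xy,x^2+a_2y^2)$ if $a_2\neq0$, which gives the orbit $O_{\rm sq}$. All the remaining non-zero points of $B_*$ lie in the orbits $O_\mu$.

The two lines of square-zero elements in $\mathfrak m/\mathfrak m^2$, for the local factor of $O_{\rm sq}$, are spanned by $x\pm\sqrt{a_2}\,y$. The automorphism group is a unipotent extension of $\C^\times\wr S_2$, where $S_2$ exchanges these lines.

\subsection{Triples with $k>1$}

\begin{Prop}
Parts (3) and (4) of Theorem \ref{Thm:Main} hold for the seven triples of Table \ref{Tab:Main} with $k>1$.
\end{Prop}

\begin{proof}
For $[4,-1,2]$ and $[5,-1,2]$, the roots that are integral on $\sigma$ all have even $j$. So $L$ and $V$ are the same as for $k=1$, and the argument of Subsection \ref{Sub:Plain} applies unchanged.

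For the other five triples, let $L_1$, $V_1$ and $B_1$ be the group, space and chart for $k=1$. Then $L=L_1^\tau$ and $V=V_1^\tau$. The weights for $k=1$ are coprime, so $\omega$ is the scaling cocharacter. As the scaling action is contracting, the chart lifts to an $\omega$-equivariant map $B_1\to V_1$ transversal to the orbits.

Taking $\tau$-invariants of tangent spaces shows that $B=B_1^\tau$ is a chart. The $L$-orbits are the connected components of the $\tau$-fixed parts of the $L_1$-orbits. The stabilizer in $L$ is the centralizer of $\tau$ in the stabilizer in $L_1$. The four resulting charts are as follows.
\begin{enumerate}
\item[(a)] For $[4,-\frac32,2]$ and $[5,-\frac32,2]$, we have $f=z(z^2-a)$ and $q=z^2-b$. The strata are the origin, the three punctured lines $a=0$, $b=0$ and $a=b$, and the complement of these lines.

\item[(b)] For $[5,-\frac12,2]$, we have $f=z(z^4+az^2+b)$. The strata are the origin, the two punctured curves $b=0$ and $a^2=4b$, and their complement.

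\item[(c)] For $[4,-\frac12,3]$, we have $R=\C[x,y]/(xy,x^2+a_3x+a_6+y^3)$. The strata are the origin, the two punctured curves $a_6=0$ and $a_3^2=4a_6$, and their complement.

\item[(d)] For $[4,-\frac12,2]$, we have $R=\C[x,y]/(xy,x^2+f(y))$ with $f$ a monic cubic, and $\tau$ changes the sign of $x$. The strata are the seven types of the pair $(f,y)$ in $B(3;1)$.
\end{enumerate}
In each case the strata are connected and lie in different $L$-orbits, as one sees from the underlying object and the action of $\tau$ on its points. Their posets and codimensions are those of the spaces named in Table \ref{Tab:Main}.

In all these cases, the identity component of the stabilizer in $L_1$ is solvable, and $\tau$ acts on its quotient torus by permuting coordinates. Its $\tau$-fixed subgroup is therefore connected. Hence $A_O$ embeds in the centralizer of $\tau$ in the component group for $k=1$.

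We now divide by $\langle\tau\rangle$, which is central in $L$ and acts trivially on $V$. The centralizers just described become trivial, except in the following cases.
\begin{itemize}
\item On the open stratum of (b), the centralizer is the dihedral group of order $8$, taken modulo $\tau$. Take $Y=\C^2$, with $f=z(z^2-z_1^2)(z^2-z_2^2)$.
\item On the open stratum of (c), we get the group $S_2$ that permutes the roots of $x^2+a_3x+a_6$. Take for $Y$ the plane of ordered roots.
\item In (d), we get the label-preserving permutations of the non-zero roots of $f$. Take for $Y$ the affine space of these roots.
\end{itemize}
In each of these cases $Y$ is irreducible and dominates $\tilde B_O$. All the other strata have smooth closures, which we take as $Y$. By Lemma \ref{Lem:Cover}, the elements $1_O$ span $N$, and we conclude as in Subsection \ref{Sub:Plain}.
\end{proof}

\subsection{The Triple $[4,-\frac12,1]$}

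Here $B=B_*$. The cover of the stratum of $O_{\rm sq}$ is given by $\sqrt{a_2}$. So by Lemma \ref{Lem:Cover} this orbit contributes only $\C1_{O_{\rm sq}}$ to $N$.

Let $\mu=(\mu_1,\dots,\mu_r)$ be a partition of $5$. The group $A_\mu=A_{O_\mu}$ permutes the equal parts of $\mu$. Write $B_\mu$ for the stratum of $O_\mu$, which has pure dimension $r$.

\begin{Lem}\label{Lem:Toric}
The normalization $Y_\mu$ of $\overline{B_\mu}$ in $\tilde B_\mu$ is the affine toric variety of the cone over the polytope
\[
\Pi_\mu=\Big\{n\in[0,1]^r:\ \sum_l\mu_ln_l=2\Big\}.
\]
Its only point over $0$ is the torus-fixed point.
\end{Lem}

\begin{proof}
We first check that the part of $B_\mu$ where $c=0$ has dimension less than $r$. If $a_6\ne0$, the non-zero coordinates of the $r$ points of $\operatorname{Spec}R$ determine the parameters and satisfy one relation. If $a_6=0$, one of the $r$ points is the origin, and the other points determine the parameters. So the locus $c\neq0$ is dense in $B_\mu$.

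On this locus, write $\Phi=\prod_l(y+u_l)^{\mu_l}$ in \eqref{Eq:Quintic}. The cover $\tilde B_\mu$ becomes an open subset of
\[
T_\mu=\Big\{(u,c)\in(\C^\times)^{r+1}:\ \prod_lu_l^{\mu_l}=c^2\Big\}.
\]
This group is a torus, because some $\mu_l$ is odd.

The functions $-c/u_l$ and $-u_l$ are the coordinates of the points of $\operatorname{Spec}R$, so they are integral over $\C[B_*]$. Conversely, $a_2,a_4,a_6$ and $c$ are polynomials in them, and so is $a_3=\sum_l\mu_lc/u_l$. Thus $\C[Y_\mu]$ is the integral closure of $\C[u_l,c/u_l]$.

A cocharacter with values $n_l$ on the characters $u_l$ has value $\frac12\sum\mu_ln_l$ on $c$. So the cone of $Y_\mu$ is
\[
0\le n_l\le\tfrac12\textstyle\sum_{l'}\mu_{l'}n_{l'}\qquad(1\le l\le r).
\]
It has full dimension, since $(1,\dots,1)$ is an interior point. Over $0$ all the functions $u_l$ and $c/u_l$ vanish, and this defines the fixed point.
\end{proof}

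We recall the intersection cohomology of the affine toric variety $Y$ of the cone over a $d$-dimensional polytope \cite{Fi,Br}. The stalk at the fixed point equals $IH^*(Y)$. It lies in even degrees at most $d$, and the dimension in degree $2j$ is the coefficient $g_j$ of the toric $g$-polynomial. If all the $2$-faces are triangles, then
\[
g_2=\#\{\text{edges}\}-d\cdot\#\{\text{vertices}\}+\tbinom{d+1}2 .
\]

Moreover, $IH^2(Y)=\operatorname{Cl}(Y)\otimes\C$. Indeed, $Y$ is simplicial outside a subset of codimension at least $3$, and removing this subset changes neither side. So $IH^2(Y)$ is the space of functions on the vertices, modulo the linear functions of $n$. This identification respects the symmetries of $Y$.

The polytope $\Pi_{1^5}$ is a hypersimplex. It has $10$ vertices and $30$ edges, and its $2$-faces are triangles. Hence $g_2=30-40+10=0$. The other $\Pi_\mu$ have dimension at most $3$.

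So only $IH^0$ and $IH^2$ occur. We obtain $IH^2$ by subtracting the permutation representation on the $r$ coordinates from the one on the vertices:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c}
\mu&A_\mu&\text{vertices of }\Pi_\mu&IH^2(Y_\mu)\\\hline
1^5&S_5&\text{permutations of }(1,1,0,0,0)&\rho_{32}\\
21^3&S_3&(n_2,n_3,n_4)\in\{0,1\}^3\setminus\{(1,1,1)\}&1\oplus\rho_{21}\\
2^21&S_2&(1,0,0),\ (0,1,0),\ (\frac12,0,1),\ (0,\frac12,1)&\sgn\\
31^2&S_2&(n_2,n_3)\in\{0,1\}^2&1\\
32,\ 41,\ 5&1&\text{those of a segment or a point}&0
\end{array}
\]
All the pairs that appear here lie in $\cP$.

By Lemmas \ref{Lem:Cover} and \ref{Lem:Toric}, $N$ has a basis consisting of the nine elements $1_O$ and five further elements, one for each summand in the last column. The element $1_O$ has degree $\codim O$. The further elements attached to $\mu$ have degree $(5-r)+2$. So the graded pieces $N^0,\dots,N^5$ correspond to the six rows of Theorem \ref{Thm:Main}(5).

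It remains to show that the grading is the radical filtration. This follows from the next proposition.

\begin{Prop}
We have $N^{n+1}=\cE^1N^n$ for all $n\geq0$.
\end{Prop}

\begin{proof}
Each of the eight non-open orbits is a divisor in the closure of another orbit. For $O_\mu$, split a part of $\mu$. For $O_{\rm sq}$, the deformation $(x^2-\varepsilon y,y^2)$ shows that it lies in $\overline{O_{41}}$. Finally, $O_e$ lies in $\overline{O_5}$. By Lemma \ref{Lem:Lattice}, each $1_O$ of positive degree therefore lies in $\cE^1N$.

We turn to $IH^2(Y_\mu)$. Let $Z$ be the normalization of $\overline{O_\mu}\subset V$ in its $A_\mu$-cover. Its pull-back to the chart is $Y_\mu$. Over the open set $U$, the variety $Z$ carries $r$ ordered points of $\operatorname{Spec}R$.

Fix $l\neq l'$, and let $\mu'$ be obtained from $\mu$ by merging the parts $\mu_l$ and $\mu_{l'}$. Let $\Delta\subset Z$ be the closure of the locus over $O_{\mu'}$ where the points $l$ and $l'$ coincide. It is a divisor. Its pull-back to $Y_\mu$ is the closure $\Delta_{ll'}$ of the subtorus $u_l=u_{l'}$.

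Push the morphism $\IC_\Delta\to\IC_Z[2]$ of \cite{BBFGK} forward to $V$, and restrict it to the summand $\IC(O_{\mu'},1)$. This gives a morphism
\[
\IC(O_{\mu'},1)\to\bigoplus_\rho\rho^*\otimes\IC(O_\mu,\rho)[2].
\]
Its components, for $(O_\mu,\rho)\in\cP$, belong to $\cE^1$. It is compatible with push-forward in Borel--Moore homology, so it sends $1_{O_{\mu'}}$ to the class of $\Delta_{ll'}$ in $IH^2(Y_\mu)=\operatorname{Cl}(Y_\mu)\otimes\C$. It is therefore enough to show that these classes span.

The divisor of $u_l-u_{l'}$ shows that the class of $\Delta_{ll'}$ is the function $-\min(n_l,n_{l'})$ on the vertices. We check the four cases.
\begin{itemize}
\item For $\mu=1^5$, the ten functions $\min(n_l,n_{l'})$ are the indicator functions of the ten vertices.
\item For $\mu=21^3$, the pairs of parts equal to $1$ give the indicator functions of three vertices. The other four vertices are linearly independent.
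\item For $\mu=2^21$ take $\min(n_1,n_3)$, and for $\mu=31^2$ take $\min(n_2,n_3)$. Each of these functions is supported on one vertex, and the other three vertices are linearly independent.
\end{itemize}
In every case these functions, together with the linear ones, span all the functions on the vertices.
\end{proof}

This proves (5) and the last row of Table \ref{Tab:Main}, and completes the proof of Theorem \ref{Thm:Main}. \qed

\end{document}
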